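\documentclass{article}
\usepackage[english]{babel}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\I}{\mathbb{I}}

\title{Rational Approximations and the $P(t)$-adic Littlewood Conjecture:\\ Short Proofs of Robertson's Theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent The $P(t)$-adic Littlewood Conjecture ($P(t)$-LC) is a problem of de Mathan and Teuli\'e on rational approximation to formal Laurent series. Robertson proved that substituting $P(t)$ for $t$ turns a counterexample to $t$-LC into a counterexample to $P(t)$-LC, and found the exact approximation constant. Through a combinatorial theory of number walls, he also obtained two metric results for $P(t)=t$: a Khintchine-type theorem, and full Hausdorff dimension for the counterexamples with growth function $\log^2$.

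\medskip\noindent This paper gives short, self-contained proofs of all three theorems. Each rests on the fact that a nonzero polynomial has absolute value at least one. The transference follows from one application of Dirichlet's principle, the dimension from one counting inequality, and the Khintchine-type theorem from a second moment estimate.

\medskip\noindent The metric proofs apply to every irreducible $P(t)$ and need no monotonicity assumption. A change of parameters also lowers $\log^2$ to $\log\cdot\log\log$.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $p$ be a prime and let $\|\cdot\|$ be the distance to the nearest integer. In 2004, de Mathan and Teuli\'e \cite{dMT} asked whether
\[\inf_{n\ge1}\, n\cdot|n|_p\cdot\|n\alpha\|=0\]
for every real $\alpha$. By a theorem of Einsiedler and Kleinbock \cite{EK}, any exceptions form a set of Hausdorff dimension zero. The picture changes when the product is multiplied by a growth function $f(n)$. For $f=\log^2$, the exceptions have measure zero by work of Bugeaud, Haynes and Velani \cite{BHV}, but full dimension by work of Bugeaud and Moshchevitin \cite{BM}. Badziahin and Velani \cite{BV} showed that the dimension is still full for $f=\log\cdot\log\log$.

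To pass to function fields, let $\K$ be a field. Put $q=\#\K$ if $\K$ is finite and $q=2$ otherwise. The field $\K(\!(t^{-1})\!)$ of Laurent series carries the ultrametric \textbf{absolute value} $|\Theta|=q^{\deg\Theta}$, with $|0|=0$. The \textbf{fractional part} $\langle\Theta\rangle$ consists of the terms of $\Theta$ with negative exponent, and from now on $\|\Theta\|:=|\langle\Theta\rangle|$.

Throughout, $P=P(t)\in\K[t]$ is irreducible of degree $d$. A nonzero polynomial $N=P^kM$ with $P\nmid M$ has \textbf{$P$-adic norm} $|N|_P=|P|^{-k}$. Set
\[L_P(N,\Theta):=|N|\cdot|N|_P\cdot\|N\Theta\|\qquad\text{and}\qquad c_P(\Theta):=\inf_{N\in\K[t]\setminus\{0\}}L_P(N,\Theta).\]

\begin{conjecture}[$P(t)$-LC, de Mathan and Teuli\'e, 2004]
Every $\Theta\in\K(\!(t^{-1})\!)$ has $c_P(\Theta)=0$.
\end{conjecture}

Counterexamples over infinite fields already appear in \cite{dMT}. The first over a finite field, for $P=t$ in characteristic 3, is due to Adiceam, Nesharim and Lunnon \cite{ANL}. Garrett and Robertson \cite{GR} added the characteristics 5, 7 and 11, Adiceam and Badziahin \cite{AB} those congruent to 3 modulo 4, and Lai and Sprang \cite{LS} all odd characteristics. Both \cite{AB} and \cite{LS} reach general $P$ by quoting the transference theorem of Robertson \cite{R}. That theorem and the two metric theorems of \cite{R} are the subject of this paper.

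\subsection{Statement of Results}

The first result is the transference theorem.

\begin{theorem}[Robertson]\label{transfer}
For every field $\K$, every irreducible $P\in\K[t]$ of degree $d$ and every $\Theta\in\K(\!(t^{-1})\!)$,
\[c_P(\Theta(P))=c_t(\Theta)^d.\]
In particular, $c_t(\Theta)=q^{-l}$ implies $c_P(\Theta(P))=q^{-ld}$.
\end{theorem}

The proof in \cite{R} first treats the denominators lying in $\K[P]$. It then expands a general denominator in base $P$, splits it into $d$ components and tracks the degree of each component modulo $d$. The proof below does not decompose the denominator in this way. It compares it with a single polynomial supplied by Dirichlet's principle.

For the metric results, let $\K=\F_q$. The \textbf{unit interval} $\I=\{\Theta:|\Theta|<1\}$ carries the Haar probability measure $\mu$, under which the coefficients of $\Theta$ are independent and uniform. Given $f:\{q^n:n\ge0\}\to(0,\infty)$, define
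\[W_q(P,f):=\Big\{\Theta\in\I:\inf_{N\ne0}f(|N|)\,L_P(N,\Theta)=0\Big\}\qquad\text{and}\qquad M_q(P,f):=\I\setminus W_q(P,f).\]

\begin{theorem}\label{khintchine}
For every irreducible $P\in\F_q[t]$ and every such $f$,
\[\mu(W_q(P,f))=\begin{cases}0&\text{if }\sum_{n\ge0}n/f(q^n)<\infty,\\ 1&\text{if }\sum_{n\ge0}n/f(q^n)=\infty.\end{cases}\]
\end{theorem}

Robertson proved this for $P=t$, with $f$ non-decreasing in the divergent case.

Below, $\dim$ is Hausdorff dimension and $\log x:=\max\{1,\log_qx\}$. The truncation keeps the growth functions positive at constant $N$.

\begin{theorem}\label{dimension}
For every irreducible $P\in\F_q[t]$, one has $\dim M_q(P,\log^2)=1$.
\end{theorem}

The case $P=t$ is again Robertson's. The analogue of the theorem of Badziahin and Velani is left open in \cite{R}. It comes from the same inequality as Theorem \ref{dimension}.

\begin{theorem}\label{loglog}
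For every irreducible $P\in\F_q[t]$, one has $\dim M_q(P,\log\cdot\log\log)=1$.
\end{theorem}

In \cite{R}, the metric problems are translated into questions on the \emph{number wall} of $\Theta$, the array of Toeplitz determinants of its coefficients. A long case analysis counts the walls which vanish on a given square, rectangle or pair of squares. These counts are then combined with a Cantor construction, the Mass Distribution Principle and a zero-one law of Inoue and Nakada. Here, three short lemmata on fractions replace the theory of number walls, whose exact enumerations are neither used nor reproved. Beyond basic algebra and measure theory, the only fact quoted is the ergodicity of a Bernoulli shift.

Several of the ideas have earlier sources.
\begin{itemize}
\item The easy inequality in Theorem \ref{transfer} is obtained as in \cite{R}. The other uses the classical argument for best approximations. It reflects the familiar fact that one may substitute a polynomial into a continued fraction (compare \cite[Section 2]{B}).
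\item In Theorems \ref{dimension} and \ref{loglog}, fractions are separated according to the valuation of their denominators, as in \cite{BV}. The induction is Rosenfeld's counting argument \cite{Ros}, a relative of the method of Peres and Schlag \cite{PS}. Rosenfeld and Shen \cite{RS} note that it applies to lacunary approximation. Treating a hypothetical cover as a further obstacle is a device from the theory of Schmidt-type games (see \cite{BHNS}).
\item Theorem \ref{khintchine} follows the method of Duffin and Schaeffer \cite{DS}, whose theorem underlies the real case \cite{BHV}. Inoue and Nakada \cite{IN} carried that method over to Laurent series, and Lemma \ref{overlap} is its standard overlap estimate, proved here in full. The final use of ergodicity is a much easier form of Gallagher's argument \cite{G}.
\end{itemize}

\subsection{Structure of the Paper}

Section \ref{sec:transfer} proves Theorem \ref{transfer} and is independent of the rest. Section \ref{sec:lemmata} states the three lemmata on fractions. Theorems \ref{dimension} and \ref{loglog} are deduced from the first in Section \ref{sec:dim}, and Theorem \ref{khintchine} from the other two in Section \ref{sec:khin}. The lemmata are proved in Section \ref{sec:proofs}. A glossary follows the references.

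\section{Transferring Counterexamples from $t$-LC to $P(t)$-LC}\label{sec:transfer}

In this section $\K$ is arbitrary. The substitution $\Phi\mapsto\Phi(P)$ is a ring endomorphism of $\K(\!(t^{-1})\!)$ which sends polynomials to polynomials and multiplies degrees by $d$. It therefore commutes with taking fractional parts, and
\begin{equation}\label{scale}
|\Phi(P)|=|\Phi|^d,\qquad\|\Phi(P)\|=\|\Phi\|^d.
\end{equation}
The next lemma says that every approximation to $\Phi(P)$ is matched by one coming from $\Phi$.

\begin{lemma}\label{dirichlet}
For every Laurent series $\Phi$ and every polynomial $M\ne0$, there is a polynomial $A\neq0$ with
\[|A|^d\le|M|\qquad\text{and}\qquad\|A\Phi\|^d\le\|M\cdot\Phi(P)\|.\]
\end{lemma}

\begin{proof}
Let $m=\lfloor\deg(M)/d\rfloor$. Choose $A\ne0$ of degree at most $m$ such that the coefficients of $t^{-1},\dots,t^{-m}$ in $A\Phi$ vanish. This is possible since it imposes $m$ homogeneous linear conditions on $m+1$ unknowns. Put $x=\langle M\cdot\Phi(P)\rangle$ and $y=\langle A(P)\cdot\Phi(P)\rangle$. By (\ref{scale}),
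\[|A(P)|=|A|^d\le|M|\qquad\text{and}\qquad|y|=\|A\Phi\|^d\le q^{-d(m+1)}<|M|^{-1}.\]
Both $My$ and $A(P)x$ differ from $M\cdot A(P)\cdot\Phi(P)$ by a polynomial, so $My-A(P)x$ is a polynomial. If $|x|<|y|$, then $|A(P)x|<|My|<1$, and this polynomial has absolute value strictly between 0 and 1. That is impossible, so $|y|\le|x|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{transfer}]
Let $N=P^kM$ with $P\nmid M$. Lemma \ref{dirichlet} with $\Phi=t^k\Theta$ gives
\[L_P(N,\Theta(P))=|M|\cdot\|M\cdot\Phi(P)\|\ge\big(|A|\cdot\|t^kA\Theta\|\big)^d\ge L_t(t^kA,\Theta)^d\ge c_t(\Theta)^d.\]
Conversely, let $N\ne0$. If $t^k$ divides $N$ then $P^k$ divides $N(P)$, so (\ref{scale}) gives $L_P(N(P),\Theta(P))\le L_t(N,\Theta)^d$. Taking infima over $N$ in both inequalities proves the theorem.
\end{proof}

\section{Lemmata on the Distribution of Fractions}\label{sec:lemmata}

From here on, $\K=\F_q$ and, without loss of generality, $P$ is monic. For $x\in\I$, write $B(x,\rho)=\{\Theta\in\I:|\Theta-x|<\rho\}$. For an integer $n\geq0$, the ball $B(x,q^{-n})$ is a \textbf{cylinder of level $n$}. It consists of the series whose first $n$ coefficients agree with those of $x$. It has measure $q^{-n}$ and splits into $q$ cylinders of level $n+1$, called its \textbf{children}.

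\subsection{Fractions of a Given Height}

For $N\ne0$, let $Z_N=\{R/N:R\in\F_q[t],\ |R|<|N|\}$. This is an additive subgroup of $\I$ of order $|N|$, and
\begin{equation}\label{distance}
\|N\Theta\|=|N|\cdot\min_{x\in Z_N}|\Theta-x|\qquad\text{for }\Theta\in\I.
\end{equation}
Define the \textbf{height} $h(N)$ by $q^{h(N)}=|N|^2|N|_P$. It is an integer between $\deg N$ and $2\deg N$. Let $F_h$ be the union of the sets $Z_N$ with $h(N)=h$.

\begin{lemma}\label{spacing}
A cylinder of level $h$ contains at most $h+1$ points of $F_h$.
\end{lemma}

\subsection{Reduced Fractions}

Let $Z_N^*$ consist of those $R/N\in Z_N$ with $R$ coprime to $N$, and put $\varphi(N)=\#Z_N^*$. For $\psi\in\{1,q^{-1},q^{-2},\dots\}$, define
\[E(N,\psi):=\bigcup_{x\in Z_N^*}B(x,\psi/|N|).\]
The union is disjoint, so its measure is $\psi\,\varphi(N)/|N|$.

\begin{lemma}\label{overlap}
If $N$ and $N'$ are distinct monic polynomials, then $\mu\big(E(N,\psi)\cap E(N',\psi')\big)\le\psi\psi'$.
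\end{lemma}

The last lemma shows that discarding the unreduced fractions costs only a constant factor.

\begin{lemma}\label{average}
Let $n\ge0$ and $r_n=\lfloor n/d\rfloor+1$. With both sums taken over monic $N$ of degree $n$,
\[\frac{r_n}{8}\le\sum_N\frac{\varphi(N)}{|N|}\cdot\frac{1}{|N|\,|N|_P}\le\sum_N\frac{1}{|N|\,|N|_P}\le r_n.\]
\end{lemma}

\section{Hausdorff Dimension of the Counterexamples with a Growth Function}\label{sec:dim}

Given positive integers $\ell_0\le\ell_1\le\cdots$, let
\[\mathcal G:=\I\setminus\bigcup_{h\ge0}\ \bigcup_{x\in F_h}B(x,q^{-h-\ell_h}).\]
By (\ref{distance}), every $\Theta\in\mathcal G$ satisfies $L_P(N,\Theta)\ge q^{-\ell_{h(N)}}$ for all $N\neq0$. Hence
\begin{equation}\label{inclusion}
\mathcal G\subset M_q(P,f)\qquad\text{whenever}\qquad q^{\ell_{h(N)}}\ll f(|N|).
\end{equation}
The plan is to show that $\mathcal G$ has no small cover, by counting the cylinders which remain when the cover is removed as well.

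\subsection{Counting the Surviving Cylinders}

Let $s,\delta\in(0,1)$ and suppose that $\dim\mathcal G<s$. A subset of $\I$ of diameter at most $q^{-n-1}$ lies in a cylinder of level $n$. Hence $\mathcal G$ has a cover $\mathcal C$ by cylinders with $\sum_{C\in\mathcal C}\mu(C)^s\le\delta$. At most $\delta q^{sn}$ of them have level $n$, and in particular none has level 0.

Call a cylinder \textbf{forbidden} if it belongs to $\mathcal C$ or is one of those removed in the definition of $\mathcal G$. A cylinder \textbf{survives} if it is not contained in a forbidden one. Let $a_n$ be the number of survivors of level $n$, so that $a_0=1$. The forbidden cylinders form an open cover of the compact set $\I$. Finitely many of them suffice, and so
\begin{equation}\label{extinct}
a_n=0\qquad\text{for all large }n.
\end{equation}

On the other hand, for $n\ge1$,
\begin{equation}\label{count}
a_n\ge q\,a_{n-1}-\delta q^{sn}-(h+1)\,a_h,
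\end{equation}
where $h<n$ is the solution of $h+\ell_h=n$. There is at most one solution, and the last term is omitted if there is none. Indeed, the survivors of level $n-1$ have $qa_{n-1}$ children, each of which survives unless it is itself forbidden. At most $\delta q^{sn}$ of these children belong to $\mathcal C$. Any other forbidden child is $B(x,q^{-n})$ for a point $x\in F_h$ lying in a survivor of level $n-1$, and hence in a survivor of level $h$. By Lemma \ref{spacing}, there are at most $(h+1)a_h$ such points.

It remains to choose $\delta$ and $(\ell_h)$ so that (\ref{count}) contradicts (\ref{extinct}).

\subsection{The Growth Function $\log^2$}

\begin{proof}[Proof of Theorem \ref{dimension}]
Fix $s\in[1/2,1)$ and put $\beta=q^s$. Choose $\delta\in(0,1)$ with $q-2\delta\beta\ge\beta$, and let $\ell_h$ be the least integer with $\delta\beta^{\ell_h}\ge h+1$. Then $q^{\ell_h}\le\beta^{2\ell_h}\ll(h+1)^2$. Since $h(N)+1\le3\log|N|$, it follows from (\ref{inclusion}) that $\mathcal G\subset M_q(P,\log^2)$.

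Suppose that $\dim\mathcal G<s$. The claim is that $a_n\ge\beta a_{n-1}$ for all $n\ge1$. If this holds for the indices below $n$, then
\[\delta\beta^n\le\delta\beta\,a_{n-1}\qquad\text{and}\qquad(h+1)a_h\le\delta\beta^{\ell_h}a_h\le\delta\beta\,a_{n-1}\quad\text{when }h+\ell_h=n.\]
So (\ref{count}) gives $a_n\ge(q-2\delta\beta)a_{n-1}\ge\beta a_{n-1}$. The claim follows by induction and contradicts (\ref{extinct}). Thus $\dim M_q(P,\log^2)\ge s$, and $s$ can be taken arbitrarily close to 1.
\end{proof}

\subsection{The Growth Function $\log\cdot\log\log$}

For this refinement, which is not used elsewhere, the ratio $\beta$ is allowed to tend slowly to $q$.

\begin{proof}[Proof of Theorem \ref{loglog}]
Fix $s\in(0,1)$ and put
\[\eta=\frac{1-s}{2},\qquad u_n=\log(n+1)\geq1,\qquad\varepsilon_n=\frac{\eta}{u_n},\qquad\ell_h=b+\big\lceil\log_q\big((h+1)u_h\big)\big\rceil.\]
Here $b$ is a positive integer with $(b+5)q^{(5-b)/2}\le\eta/2$. Choose $\delta\in(0,1)$ so that $\delta q^{1-\eta n}\le\varepsilon_n/2$ for all $n\geq1$. By (\ref{inclusion}), $\mathcal G\subset M_q(P,\log\cdot\log\log)$.

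Suppose that $\dim\mathcal G<s$. The claim is now that $a_n\ge q^{1-\varepsilon_n}a_{n-1}$ for all $n\ge1$. Assume this for the indices below $n$. Then $a_{n-1}\ge q^{(1-\eta)(n-1)}$, so
\[\frac{\delta q^{sn}}{a_{n-1}}\le\delta q^{1-\eta n}\le\frac{\varepsilon_n}{2}.\]
Next, let $n=h+\ell_h$. The bound $\ell_h\le b+3u_h$ gives $\varepsilon_h\ell_h\le(b+3)/2$. It also gives $n+1\le(b+4)(h+1)$, and hence $u_n\le(b+5)u_h$. As $(\varepsilon_j)$ is non-increasing, $a_{n-1}\ge q^{(1-\varepsilon_h)(\ell_h-1)}a_h$. Therefore
\[\frac{(h+1)a_h}{a_{n-1}}\le(h+1)\,q^{1-\ell_h+\varepsilon_h\ell_h}\le\frac{q^{(5-b)/2}}{u_h}\le\frac{(b+5)q^{(5-b)/2}}{u_n}\le\frac{\varepsilon_n}{2}.\]
By (\ref{count}), $a_n\ge(q-\varepsilon_n)a_{n-1}$. Convexity gives $q^{1-\varepsilon_n}\le(1-\varepsilon_n)q+\varepsilon_n\le q-\varepsilon_n$, which completes the induction. This contradicts (\ref{extinct}), and letting $s\to1$ proves the theorem.
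\end{proof}

\section{A Khintchine-Type Theorem without Monotonicity}\label{sec:khin}

Rounding the values of $f$ down to integer powers of $q$ affects neither the set $W:=W_q(P,f)$ nor the convergence of the series, so assume this has been done. In this section $N$ is always monic, which loses nothing. For $\varepsilon$ an integer power of $q$, put
\[\psi(N)=\frac{\varepsilon}{f(|N|)\,|N|\,|N|_P}\qquad\text{and}\qquad U_\varepsilon=\{\Theta\in\I:\|N\Theta\|<\psi(N)\text{ for some }N\}.\]
As $\varepsilon\to0$, the open sets $U_\varepsilon$ decrease to $W$. Hence $\mu(U_\varepsilon)\to\mu(W)$.

\subsection{The Convergent Case}

\begin{proof}[Proof of Theorem \ref{khintchine} when the series converges]
By (\ref{distance}), the inequality $\|N\Theta\|<\psi(N)$ holds on a set of measure at most $\psi(N)$. Lemma \ref{average} then gives
\[\mu(U_\varepsilon)\le\sum_N\psi(N)\le\varepsilon\sum_{n\ge0}\frac{n+1}{f(q^n)},\]
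which tends to zero with $\varepsilon$.
\end{proof}

\subsection{The Divergent Case}

\begin{proof}[Proof of Theorem \ref{khintchine} when the series diverges]
The first step is to show that $\mu(U_\varepsilon)\ge1/64$ for every $\varepsilon$. If some $\psi(N)$ exceeds 1, then $U_\varepsilon=\I$. Otherwise, set
\[X_n=\sum_{\deg N\le n}\mathbf 1_{E(N,\psi(N))}\qquad\text{and}\qquad S_n=\sum_{\deg N\le n}\psi(N).\]
Lemma \ref{average}, applied in each degree, shows that $S_n\to\infty$ and $\int X_n\,d\mu\ge S_n/8$. Lemma \ref{overlap} shows that $\int X_n^2\,d\mu\le S_n+S_n^2$. By (\ref{distance}), $X_n$ vanishes outside $U_\varepsilon$, so the Cauchy--Schwarz inequality yields
\[\mu(U_\varepsilon)\ge\frac{\left(\int X_n\,d\mu\right)^2}{\int X_n^2\,d\mu}\ge\frac{S_n^2}{64(S_n+S_n^2)}\longrightarrow\frac1{64}.\]
It follows that $\mu(W)\ge1/64$.

Now let $T\Theta=\langle t\Theta\rangle$. This is the Bernoulli shift on the coefficients of $\Theta$, so it preserves $\mu$ and is ergodic: a measurable set which agrees with its preimage up to a null set has measure 0 or 1. Since $\|N\cdot T\Theta\|=\|tN\Theta\|\le q\|N\Theta\|$ for every $N$, one has $W\subset T^{-1}W$. These two sets have the same positive measure, and hence $\mu(W)=1$.
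\end{proof}

\begin{remark}
The theorem also appears in \cite{R} as a statement on the number of solutions of $f(|N|)L_P(N,\Theta)\le1/q$. That form follows at once. Every $\Theta\in W\setminus\F_q(t)$ has infinitely many solutions, because the infimum 0 is not attained. In the convergent case $\sum_N\psi(N)<\infty$, so almost every $\Theta$ has finitely many by the Borel--Cantelli lemma.
\end{remark}

\section{Counting Fractions}\label{sec:proofs}

It remains to prove the lemmata of Section \ref{sec:lemmata}.

\subsection{Fractions in a Cylinder}

\begin{proof}[Proof of Lemma \ref{spacing}]
Every point of $F_h$ has the form $R/(P^kM)$ with $dk+2\deg M=h$. There are at most $h+1$ values of $k$, and $k$ determines $\deg M$. Two distinct points with the same $k$ satisfy
\[\left|\frac{R}{P^kM}-\frac{R'}{P^kM'}\right|=\frac{|RM'-R'M|}{|P^kMM'|}\ge q^{-h},\]
so they lie in different cylinders of level $h$.
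\end{proof}

\subsection{Pairs of Reduced Fractions}

\begin{proof}[Proof of Lemma \ref{overlap}]
Put $\rho=\psi/|N|$ and $\rho'=\psi'/|N'|$, and assume by symmetry that $\rho\ge\rho'$. Points $x\in Z_N^*$ and $x'\in Z_{N'}^*$ are distinct, as their reduced denominators differ. So $B(x,\rho)$ and $B(x',\rho')$ meet only if
\begin{equation}\label{close}
0<|x-x'|<\rho,
\end{equation}
and their intersection then has measure $\rho'$.

Let $Q=\operatorname{lcm}(N,N')$. By B\'ezout's identity, the homomorphism $(x,x')\mapsto x-x'$ maps $Z_N\times Z_{N'}$ onto $Z_Q$, so it takes each value equally often. As $\rho|Q|$ is an integer power of $q$, at most $\rho|Q|$ polynomials $R$ satisfy $0<|R|<\rho|Q|$. Hence (\ref{close}) holds for a proportion at most $\rho$ of the $|N||N'|$ pairs. The measure in question is therefore at most $\rho\,|N||N'|\,\rho'=\psi\psi'$.
\end{proof}

\subsection{The Proportion of Reduced Fractions}

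\begin{proof}[Proof of Lemma \ref{average}]
Let $v_m$ be the mean of $\varphi(M)/|M|$ over monic $M$ of degree $m$. This is the proportion of coprime pairs among the $q^{2m}$ pairs $(R,M)$ with $|R|<|M|$. Sorting all these pairs by the degree $j$ of their greatest common divisor gives $1=\sum_{j=0}^mq^{-j}v_{m-j}$. Hence $v_0=1$, and $v_m=1-1/q\ge1/2$ for $m\ge1$.

For each $0\le k<r_n$, there are $q^n/|P|^k$ monic multiples $N=P^kM$ of degree $n$. By Euler's product formula, $\varphi(N)/|N|\ge(1-|P|^{-1})\,\varphi(M)/|M|$. So the mean of $\varphi(N)/|N|$ over these multiples is at least $1/4$. Finally, summing a geometric series shows that
\[\frac12\sum_{k:\,P^k\mid N}|P|^k\le\frac1{|N|_P}\le\sum_{k:\,P^k\mid N}|P|^k.\]
Insert these bounds into the two sums of the lemma, and sum over $N$ first. Each of the $r_n$ values of $k$ contributes at least $1/8$ to the lower bound and exactly $1$ to the upper bound.
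\end{proof}

\section*{Glossary}
\addcontentsline{toc}{section}{Glossary}
\begin{itemize}
\item $X\ll Y$: $X\le CY$ for a constant $C$ independent of $N$ and $h$.
\item $\log x$: the truncated logarithm $\max\{1,\log_qx\}$.
\item $\|\Theta\|$: the absolute value of the fractional part $\langle\Theta\rangle$.
\item $L_P(N,\Theta)$, $c_P(\Theta)$: the product $|N|\,|N|_P\,\|N\Theta\|$ and its infimum over $N\ne0$.
\item $W_q(P,f)$, $M_q(P,f)$: the series in $\I$ which satisfy, respectively fail, $P(t)$-LC with growth function $f$.
\item $Z_N$, $Z_N^*$: the fractions, respectively reduced fractions, in $\I$ with denominator $N$.
\item Cylinders, children, $h(N)$, $F_h$, $E(N,\psi)$: Section \ref{sec:lemmata}.
\item Forbidden and surviving cylinders, $\mathcal G$, $a_n$: Section \ref{sec:dim}.
\end{itemize}

\end{document}
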